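\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\D}{\mathcal{D}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\begin{document}

\title{Filter games and the rank version of the revised GCH}
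\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah conjectured the following sharpening of his revised $\GCH$: if $\mu$ is a strong limit cardinal, then every ordinal is its own Galvin--Hajnal rank with respect to all sufficiently complete filters on sets of size less than $\mu$. We characterize this statement by a variant of the \emph{filter games} of Holy and Schlicht that is played on infinitely many filters at once. We deduce that, relative to large cardinals, the conjecture is independent of $\ZFC$. It fails at every uncountable strong limit cardinal unless $0^\sharp$ exists, it can fail at a limit of measurable cardinals, and it can hold at all strong limit cardinals simultaneously, including $\beth_\omega$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Shelah's revised $\GCH$ (\cite{Sh460}) is one of the central theorems of cardinal arithmetic. It concerns an uncountable strong limit cardinal $\mu$ and a cardinal $\lambda\ge\mu$. For all sufficiently large regular $\kappa<\mu$, it provides $\lambda$ many sets such that every subset of $\lambda$ of size $\kappa$ is a union of fewer than $\kappa$ of them. This bounds the cardinalities of ranks in the sense of Galvin and Hajnal (\cite{GH}). In \cite[Conjecture 0.1]{Sh938}, Shelah conjectured that the ranks themselves are as small as possible: for every ordinal $\gamma$, we should have $\rk_D(\gamma)=\gamma$ whenever $D$ is a sufficiently complete filter on an ordinal below $\mu$. He proved this for ultrafilters when $\mu$ is a singular limit of measurable cardinals, showed that it is not enough for $\mu$ to be a limit cardinal, and asked whether one can take $\mu=\beth_\omega$. We review the conjecture in Section \ref{ranks}.

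In this paper, we settle the conjecture by showing that its conclusion is a large cardinal property of $\mu$. In particular, it is not provable for $\beth_\omega$, although it is consistent there.

Our approach comes from the work of Holy and Schlicht in \cite{HS}. They replace a measure by a game in which one player has to measure more and more sets, and they characterize large cardinals by the other player having no winning strategy. In Section \ref{games}, we introduce a version of their games in which infinitely many filters have to be extended side by side. In Section \ref{free}, we show that the conjecture at $\mu$ is equivalent to a statement of the same form about these games, and also to a free subset property. The main new step is that the behaviour of ranks which Shelah predicts already produces infinite free sequences.

Both halves of the independence result are obtained from this equivalence. In Section \ref{failure}, we show that the conjecture fails at every uncountable strong limit cardinal if $0^\sharp$ does not exist, and that the restriction to ultrafilters in Shelah's theorem cannot be removed. In Section \ref{strategic}, we use winning strategies in place of ultrafilters to obtain a model in which the full conjecture holds. In Section \ref{compact}, we verify it at strongly compact cardinals. We end with some questions in Section \ref{questions}.

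\section{Shelah's rank conjecture}\label{ranks}

We work in $\ZFC$, and $\mu$ always denotes an uncountable strong limit cardinal. All filters are proper. A set is \emph{$D$-positive} if its complement is not in the filter $D$, and \emph{$D$-null} otherwise. If $Y$ is $D$-positive, then $D+Y$ is the filter generated by $D$ and $Y$. For ordinal valued functions, $f<_Dg$ means that $\{k\mid f(k)<g(k)\}\in D$. If $D$ is countably complete, then $<_D$ is well-founded, and we let
\[\rk_D(g)=\sup\{\rk_D(f)+1\mid f<_Dg\}.\]
We identify ordinals with constant functions, so that $\rk_D(\gamma)\ge\gamma$ for all $\gamma$.

\begin{definition}\quad
\begin{enumerate}
\item A \emph{board} is a countably complete filter $D$ on an ordinal $I(D)<\mu$.
\item A board $D$ \emph{fixes} an ordinal $\gamma$ if $\rk_D(\gamma)=\gamma$. Otherwise, it \emph{moves} $\gamma$.
\item A set of boards is \emph{unbounded} if it contains a ${<}\kappa$-complete board for every $\kappa<\mu$.
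\item $\mu$ has the \emph{rank property} if for every ordinal $\gamma$, there is $\kappa<\mu$ such that every ${<}\kappa$-complete board fixes $\gamma$.
\end{enumerate}
\end{definition}

\begin{conjecture}[Shelah]\label{conjecture}
Every uncountable strong limit cardinal has the rank property.
\end{conjecture}

Shelah states this with a weak form of choice, namely over $\mathsf{ZF}+\mathsf{DC}+\mathsf{AC}_{<\mu}$. Since all of our models satisfy $\ZFC$, our independence result applies to his formulation as well.

Note that there are only $\mu$ many boards. The following standard estimate will allow us to locate counterexamples below $\mu^+$.

\begin{lemma}\label{bound}
Let $D$ be a board, and if $\mu$ is singular, assume that $D$ is ${<}\cof(\mu)^+$-complete. Then $\rk_D(\xi)<\mu^+$ for all $\xi<\mu^+$.
\end{lemma}
\begin{proof}
We use two basic facts from \cite[Section 1]{Sh938}. First, every ordinal up to $\rk_D(\xi)$ is of the form $\rk_D(g)$ with $g\colon I(D)\to\xi+1$. Second, if $D$ is ${<}\lambda^+$-complete and $I(D)$ is covered by $\lambda$ many sets, then $\rk_D(g)=\rk_{D+Y}(g)$ for some $D$-positive set $Y$ among them.

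If $\mu$ is regular, then there are only $\mu$ many functions $g$ as above. Otherwise, write $\xi+1$ as a union of sets $X_t$ of size less than $\mu$, for $t<\cof(\mu)$. For each $g$, there is $t$ such that $\rk_D(g)=\rk_{D+Y}(g)$ for $Y=g^{-1}[X_t]$. This value only depends on $g\restriction Y$, and there are only $\mu$ many partial functions from $I(D)$ into one of the sets $X_t$.
\end{proof}

\section{Filter games}\label{games}

In the games of \cite[Definition 3.1]{HS}, the \emph{challenger} presents subsets of a cardinal, and the \emph{judge} has to measure them in such a way that her answers combine to a sufficiently complete filter. We keep these roles, but require the answers to be compatible with a filter that is given in advance.

\begin{definition}
Let $D$ be a filter on a set $I$, and let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item In an \emph{exchange of width $\lambda$} on $D$, the challenger plays a sequence $\langle A_\xi\mid\xi<\lambda\rangle$ of subsets of $I$. The judge then \emph{measures} these sets, by choosing either $A_\xi$ or $I\setminus A_\xi$ for each $\xi$. The \emph{outcome} of the exchange is the intersection of the chosen sets.
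\item The judge \emph{succeeds} in an $\omega$-sequence of exchanges on $D$ if every outcome is $D$-positive and the intersection of all outcomes is nonempty.
\item The game $G_\lambda(D)$ consists of $\omega$ many exchanges of width $\lambda$ on $D$. The judge wins if she succeeds.
\end{enumerate}
\end{definition}

In each exchange, the judge has $2^\lambda$ possible answers, and the nonempty outcomes of these answers partition $I$. Thus $G_\lambda(D)$ is a cut and choose game in the sense of \cite{HHSW}. Closely related variants of the games from \cite{HS} are studied in \cite{NW}, \cite{FMZ} and \cite{BG}. We will need to play on infinitely many boards, where the width on each board is determined by the earlier ones.

\begin{definition}\label{maingame}
Let $\D$ be an unbounded set of boards.
\begin{enumerate}
\item Given an infinite cardinal $\lambda<\mu$ and a finite or infinite sequence $\vec D=\langle D_0,D_1,\ldots\rangle$ from $\D$, we write $I_n=I(D_n)$ and
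\[\lambda_n=\max\{\lambda,|I_0|,\ldots,|I_{n-1}|\}.\]
We say that $\vec D$ is \emph{$\lambda$-sparse} if each $D_n$ is ${<}(2^{\lambda_n})^+$-complete.
\item In the game $G(\D)$, the challenger first names an infinite cardinal $\lambda<\mu$. Then $\omega$ many rounds are played. In round $n$, the judge chooses $D_n\in\D$ such that $\langle D_0,\ldots,D_n\rangle$ is $\lambda$-sparse. After that, for $m=n,n-1,\ldots,0$ in this order, there is an exchange of width $\lambda_m$ on $D_m$, with outcome $B^n_m$. The judge wins if she succeeds on every $D_m$.
\item $\D$ has the \emph{filter property} if the challenger has no winning strategy in $G(\D)$. It has the \emph{strategic filter property} if the judge has one.
\end{enumerate}
\end{definition}

The judge can always choose a next board, since $\D$ is unbounded and $\mu$ is a strong limit.

\begin{observation}\label{combine}
Suppose that for every infinite cardinal $\lambda<\mu$, there is a ${<}(2^\lambda)^+$-complete $D\in\D$ such that the judge has a winning strategy in $G_\lambda(D)$. Then $\D$ has the strategic filter property. In particular, this holds if $\D$ is an unbounded set of ultrafilters.
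\end{observation}
\begin{proof}
In round $n$, the judge chooses such a board for $\lambda_n$, and from then on, she follows her strategy on this board. If $D$ is a ${<}(2^\lambda)^+$-complete ultrafilter, then she wins $G_\lambda(D)$ by always choosing the sets that lie in $D$.
\end{proof}

\section{Free sequences}\label{free}

In order to connect our games with ranks, we use a version of the independence properties from \cite{Sh513}. We ask for a point on each board that avoids certain null sets, which may depend on the points on the \emph{later} boards.

\begin{definition}
Let $\D$ be an unbounded set of boards, and let $\lambda<\mu$ be an infinite cardinal.
\begin{enumerate}
\item A \emph{$\lambda$-constraint} is a function $\Phi$ that assigns a set
\[\Phi(\vec D,m,k_{m+1},\ldots,k_n)\in D_m\]
to every $\lambda$-sparse $\vec D=\langle D_0,\ldots,D_n\rangle$, every $m\le n$, and all points $k_l\in I_l$ for $m<l\le n$.
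\item Let $\vec D$ be $\lambda$-sparse, of finite or infinite length, and let $\vec k\in\prod_nI_n$. The pair $(\vec D,\vec k)$ is \emph{$\Phi$-free} if for all $m\le n$ below its length,
\[k_m\in\Phi(\langle D_0,\ldots,D_n\rangle,m,k_{m+1},\ldots,k_n).\]
\end{enumerate}
\end{definition}

We omit the first argument of $\Phi$ when it is clear from the context. The next theorem plays the role that \cite[Theorem 5.6]{HS} plays for Ramsey-like cardinals. The idea that independence should yield statements on ranks, as in the implication from (c) to (a), is indicated in the introduction of \cite{Sh938}. The implication from (d) to (c) adapts the homogenization argument of \cite{Sh76}.

\begin{theorem}\label{main}
The following are equivalent for every unbounded set $\D$ of boards.
\begin{enumerate}
\item For every ordinal $\gamma$, the set of boards in $\D$ that fix $\gamma$ is unbounded.
\item The same holds for every $\gamma<\mu^+$.
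\item For every infinite cardinal $\lambda<\mu$ and every $\lambda$-constraint $\Phi$, there is an infinite $\Phi$-free pair.
\item $\D$ has the filter property.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b).

\medskip
\emph{(b) implies (c).} Suppose that there is no infinite $\Phi$-free pair for the $\lambda$-constraint $\Phi$. If $\mu$ is singular, we may increase $\lambda$ and assume that $\lambda\ge\cof(\mu)$. The finite $\Phi$-free pairs form a well-founded tree of size at most $\mu$. Let $\zeta(\vec D,\vec k)<\mu^+$ be its rank function, so that $\zeta$ strictly decreases along proper extensions. If $\vec D$ is finite and $\lambda$-sparse but $(\vec D,\vec k)$ is not $\Phi$-free, let $\zeta(\vec D,\vec k)=0$.

For $\lambda$-sparse $\vec D$ of finite length $n$ and $h\colon\prod_{m<n}I_m\to\On$, we define an iterated rank $R_{\vec D}(h)$ by
\[R_\emptyset(h)=h(\emptyset),\qquad R_{\vec D\conc D}(h)=\rk_D\bigl(k\mapsto R_{\vec D}(h(\,\cdot\,,k))\bigr).\]
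Say that a statement holds for \emph{almost all} $\vec k$ if it holds for $D_{n-1}$-almost all $k_{n-1}$, for $D_{n-2}$-almost all $k_{n-2}$, and so on down to $k_0$, with the quantifiers in this order. By induction on $n$,
\begin{equation}\label{monotone}
\text{if }h'(\vec k)<h(\vec k)\text{ for almost all }\vec k,\text{ then }R_{\vec D}(h')<R_{\vec D}(h).
\end{equation}
Moreover, $(\vec D,\vec k)$ is $\Phi$-free for almost all $\vec k$. Indeed, freeness requires $k_m$ to lie in finitely many elements of $D_m$, and these only depend on the coordinates that are quantified before $k_m$.

Let $\gamma(\vec D)=R_{\vec D}(\zeta(\vec D,\,\cdot\,))$. By Lemma \ref{bound}, applied repeatedly, $\gamma(\vec D)<\mu^+$. Choose a finite $\lambda$-sparse $\vec D$ for which $\gamma=\gamma(\vec D)$ is least possible. Let $D\in\D$ be so complete that $\vec D\conc D$ is $\lambda$-sparse. For $D$-almost all $k$, the pair $(\vec D\conc D,\vec k\conc k)$ is $\Phi$-free for almost all $\vec k$, and therefore
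\[\zeta(\vec D\conc D,\vec k\conc k)<\zeta(\vec D,\vec k)\quad\text{for almost all }\vec k.\]
By \eqref{monotone}, it follows that $R_{\vec D}(\zeta(\vec D\conc D,\,\cdot\,,k))<\gamma$ for $D$-almost all $k$. Taking ranks with respect to $D$ and using the minimality of $\gamma$, we obtain
\[\gamma\le\gamma(\vec D\conc D)<\rk_D(\gamma).\]
Thus every sufficiently complete board in $\D$ moves $\gamma$, and (b) fails.

\medskip
\emph{(c) implies (a).} Suppose that $\lambda<\mu$ is infinite and that every ${<}\lambda^+$-complete board in $\D$ moves $\gamma$. We only consider such boards in this part of the proof. Let $t$ range over finite sequences of pairs $(D,k)$ with $k\in I(D)$. For nonempty $t$, let $t^-$ be the result of deleting its last entry. By recursion on the length of $t$, we define ordinals $z(t)$ and functions $f_{D,t}\colon I(D)\to\On$ with $\rk_D(f_{D,t})\ge z(t)$. The ordinals are given by
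\[z(\emptyset)=\gamma,\qquad z(\langle(D,k)\rangle\conc t)=f_{D,t}(k).\]
Since $D$ moves $\gamma$, we may choose $f_{D,\emptyset}\colon I(D)\to\gamma$ of rank at least $\gamma$. Now let $t$ be nonempty. If $z(t)<z(t^-)$, then $z(t)<\rk_D(f_{D,t^-})$, so we may choose $f_{D,t}<_Df_{D,t^-}$ of rank at least $z(t)$. Otherwise, let $f_{D,t}$ be constant with value $z(t)$.

We define a $\lambda$-constraint as follows. Let $t=\langle(D_{m+1},k_{m+1}),\ldots,(D_n,k_n)\rangle$. If $t$ is nonempty and $z(t)<z(t^-)$, let
\[\Phi(m,k_{m+1},\ldots,k_n)=\{k\in I_m\mid f_{D_m,t}(k)<f_{D_m,t^-}(k)\}.\]
Otherwise, let this value be $I_m$.

Assume that $(\vec D,\vec k)$ is infinite and $\Phi$-free, and let $t^n_m=\langle(D_l,k_l)\mid m\le l\le n\rangle$. We claim that $z(t^n_m)<z((t^n_m)^-)$ for all $m\le n$. For $m=n$, this says that $f_{D_n,\emptyset}(k_n)<\gamma$. If it holds for $m+1$, then it holds for $m$, because $k_m\in\Phi(m,k_{m+1},\ldots,k_n)$. Hence $\langle z(t^n_0)\mid n<\omega\rangle$ is strictly decreasing, which is impossible. So (c) fails.

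\medskip
\emph{(c) implies (d).} Let $\tau$ be a strategy for the challenger, and let $\lambda$ be its first move. Fix a $\lambda$-sparse sequence $\langle D_0,\ldots,D_n\rangle$, some $m\le n$, and points $k_{m+1},\ldots,k_n$. Consider all partial runs according to $\tau$ with the following properties.
\begin{itemize}
\item The judge has chosen the boards $D_0,\ldots,D_n$.
\item On each $D_l$ with $m<l\le n$, she has always chosen the sets that contain $k_l$.
\item The run ends with her answer on $D_m$ in round $n$.
\end{itemize}
Such a run is determined by her finitely many answers on $D_0,\ldots,D_m$, so there are at most $2^{\lambda_m}$ such runs. Let $\Phi(m,k_{m+1},\ldots,k_n)$ be the complement in $I_m$ of the union of those of their final outcomes $B^n_m$ that are $D_m$-null. By sparseness, this set belongs to $D_m$.

Let $(\vec D,\vec k)$ be infinite and $\Phi$-free. Let the judge play against $\tau$ by choosing the boards $\vec D$, and by always choosing the sets that contain $k_m$ on $D_m$. Then $k_m\in B^n_m$ for all $n\ge m$. Since $k_m\in\Phi(m,k_{m+1},\ldots,k_n)$, the outcome $B^n_m$ is $D_m$-positive. The judge thus wins this run, and $\tau$ is not a winning strategy.

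\medskip
\emph{(d) implies (c).} Given a $\lambda$-constraint $\Phi$, consider the following strategy for the challenger. He first names $\lambda$. In round $n$, he picks a point $r^n_l\in B^n_l$ after each exchange; if an outcome is empty, then he has already won and continues arbitrarily. When the round reaches $D_m$, he plays a sequence that lists the set $\Phi(m,r^n_{m+1},\ldots,r^n_n)$ together with all sets
\[\{k\in I_m\mid x\in\Phi(l,y_{l+1},\ldots,y_{m-1},k,r^n_{m+1},\ldots,r^n_n)\},\]
where $l<m$, $x\in I_l$, and $y_i\in I_i$ for $l<i<m$. These are at most $\lambda_m$ many sets.

By (d), the judge wins some run against this strategy. Let $\vec D$ be her boards, and pick $k_m\in\bigcap_{n\ge m}B^n_m$ for each $m$. Fix $l\le n$. For $l<m\le n$, both $k_m$ and $r^n_m$ lie in $B^n_m$, so none of the listed sets separates them. We may therefore replace $k_n,k_{n-1},\ldots,k_{l+1}$, one after the other, to see that
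\[\Phi(l,k_{l+1},\ldots,k_n)=\Phi(l,r^n_{l+1},\ldots,r^n_n).\]
This set belongs to $D_l$ and was measured in round $n$. Since $B^n_l$ is $D_l$-positive, the judge has chosen the set rather than its complement, so it contains $k_l$. Hence $(\vec D,\vec k)$ is $\Phi$-free.
\end{proof}

\begin{corollary}\label{characterization}
$\mu$ has the rank property if and only if every unbounded set of boards has the filter property.
\end{corollary}
\begin{proof}
The rank property implies (a) of Theorem \ref{main} for every unbounded $\D$. If it fails for some $\gamma$, then the boards that move $\gamma$ form an unbounded set for which (a) fails.
\end{proof}

For ultrafilters, Observation \ref{combine} and Theorem \ref{main} give another proof of the result of Shelah mentioned in the introduction, in the presence of choice. That result is a relative of Kunen's lemma from \cite{Ku73} that each ordinal is moved by only finitely many measurable cardinals.

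Recall that a subset $X$ of an algebra is \emph{free} if no $x\in X$ lies in the subalgebra generated by $X\setminus\{x\}$.

\begin{corollary}\label{freeset}
If $\mu$ has the rank property, then every algebra on $\mu$ with countably many operations has an infinite free subset.
\end{corollary}
\begin{proof}
Let $\D$ consist of the filters of co-bounded sets on the uncountable regular cardinals below $\mu$, and let $\lambda=\omega$. Let $\Phi(m,k_{m+1},\ldots,k_n)$ be the complement in $I_m$ of the subalgebra generated by $I_0\cup\dots\cup I_{m-1}\cup\{k_{m+1},\ldots,k_n\}$. This subalgebra has size at most $\lambda_m<I_m$, so $\Phi$ is a constraint. The points of an infinite $\Phi$-free pair form an infinite free set.
\end{proof}

By a theorem of Koepke (\cite{Ko}), the conclusion of Corollary \ref{freeset} for $\mu=\aleph_\omega$ implies that there is an inner model with a measurable cardinal. So we already see that Conjecture \ref{conjecture} fails in $L$.

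\section{Counterexamples from inner models}\label{failure}

Free subsets as in Corollary \ref{freeset} do exist at large cardinals, but we will now see that the rank property can fail there too. The reason is that we can choose boards on the successor cardinals of an inner model. Comparing the heights of a decreasing sequence of hulls is a classical device for free sets in $L$ (see \cite{De}), and the special role of successor cardinals also appears in \cite{AB}.

Let $W=L[A]$ be an inner model, and let $\chi$ be a regular cardinal so large that $L_\chi[A]$ contains $A\cap W$ and all of $V_{\mu+\omega}\cap W$. Hulls are taken in $L_\chi[A]$, using its definable Skolem functions. In this section, $\nu^+$ denotes the successor of $\nu$ in $W$.

\begin{lemma}\label{height}
Let $C$ be a set of infinite $W$-cardinals below $\mu$ such that the filters of co-bounded sets on $\nu^+$, for $\nu\in C$, form an unbounded set $\D$ of boards. Suppose that $h$ assigns an ordinal to each countable elementary substructure of $L_\chi[A]$, and that the following hold for all such substructures $X\subseteq N$.
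\begin{enumerate}
\item $h(X)\le h(N)$.
\item If $\nu\in C\cap X$, $X\cap\nu=N\cap\nu$, and $X\cap\nu^+\subseteq k$ for some $k\in N\cap\nu^+$, then $h(X)<h(N)$.
\end{enumerate}
Then some $\gamma<\mu^{+V}$ is moved by all sufficiently complete boards in $\D$.
\end{lemma}
\begin{proof}
We show that (c) of Theorem \ref{main} fails. For a sequence of boards from $\D$, write $I_l=\nu_l^+$. Let $\Phi(m,k_{m+1},\ldots,k_n)$ be the set of strict upper bounds in $\nu_m^+$ of the countable set
\[\nu_m^+\cap\Hull(\{\nu_0,\ldots,\nu_n,k_{m+1},\ldots,k_n\}).\]
Assume that $(\vec D,\vec k)$ is infinite and $\Phi$-free, and let
\[N_m=\Hull(\{\nu_l\mid l<\omega\}\cup\{k_l\mid l\ge m\}).\]
Then $N_{m+1}\cap\nu_m^+\subseteq k_m$, since each element of $N_{m+1}$ is generated by finitely many of these parameters. Let $X=\Hull(N_{m+1}\cup(N_m\cap\nu_m))$. We have $N_{m+1}\subseteq X\subseteq N_m$ and $X\cap\nu_m=N_m\cap\nu_m$.

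Each element of $X\cap\nu_m^+$ has the form $s(p,\vec a)$ for a Skolem function $s$, some $p\in N_{m+1}$, and a finite tuple $\vec a$ from $\nu_m$. As $\nu_m^+$ is regular in $W$, the supremum of all values $s(p,\vec b)<\nu_m^+$, for tuples $\vec b$ from $\nu_m$, is less than $\nu_m^+$. This supremum lies in $N_{m+1}$, and hence below $k_m$. Thus $X\cap\nu_m^+\subseteq k_m\in N_m$. It follows that $h(N_{m+1})\le h(X)<h(N_m)$ for all $m$, a contradiction.
\end{proof}

\begin{theorem}\label{nosharp}
If $0^\sharp$ does not exist, then no uncountable strong limit cardinal has the rank property.
\end{theorem}
\begin{proof}
Let $W=L$, and let $C$ be the set of cardinals $\nu$ with $\aleph_2\le\nu<\mu$. By Jensen's covering theorem (see \cite[Chapter 18]{Je}), $\cof(\nu^+)\ge\nu$ for $\nu\in C$. So we obtain an unbounded set of boards.

Let $h(N)=\otp(N\cap\On)$. Then (a) of Lemma \ref{height} is clear. Suppose that $X$, $N$ and $\nu$ are as in (b), and that $h(X)=h(N)$. By condensation, $X$ and $N$ collapse to the same $L_\beta$. Both collapsing maps send $\nu$ to the same ordinal, and hence they send $\nu^+$ to the same ordinal, namely its cardinal successor in $L_\beta$. But $\otp(X\cap\nu^+)\le\otp(N\cap k)<\otp(N\cap\nu^+)$, a contradiction.
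\end{proof}

The proof shows that the conjecture fails in $L$ even for the simplest filters, and even if one only asks for infinitely many of them to fix a given ordinal.

\begin{corollary}
In $L$, there is an ordinal $\gamma<\aleph_{\omega+1}$ such that for all but finitely many $n<\omega$, the filter of co-bounded subsets of $\aleph_n$ moves $\gamma$. \hfill$\Box$
\end{corollary}

Next, we show that Shelah's theorem on limits of measurable cardinals does not extend from ultrafilters to filters.

\begin{theorem}\label{measurables}
Suppose that $V=L[\vec U]$, where $\vec U=\langle U_m\mid m<\omega\rangle$ is a sequence of normal measures on cardinals $\kappa_0<\kappa_1<\cdots$. Then $\mu=\sup_m\kappa_m$ does not have the rank property.
\end{theorem}
\begin{proof}
We apply Lemma \ref{height} with $W=V$, where $C$ contains the least inaccessible cardinal above $\kappa_m$ for each $m$.

Given a countable $N\prec L_\chi[\vec U]$, let $\bar N$ be its transitive collapse. Iterate $\bar N$ in $\omega$ many blocks, where block $m$ applies the $m$-th measure and its images $\aleph_{m+1}$ many times. Let $i_N\colon\bar N\to Q_N$ be the resulting embedding. By the basic theory of iterated ultrapowers (\cite{Ku70}), $Q_N$ is well-founded, and we take it to be transitive. Its $m$-th measure is the restriction to $Q_N$ of the club filter $F_m$ on $\aleph_{m+1}$. Therefore $Q_N=L_{h(N)}[\vec F]$ for some ordinal $h(N)$.

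If $X\subseteq N$, let $e\colon\bar X\to\bar N$ be the induced embedding. Copying $e$ along the iterations yields an elementary $e^*\colon Q_X\to Q_N$ with $e^*\circ i_X=i_N\circ e$. In particular, $h(X)\le h(N)$.

Now suppose that $X$, $N$ and $\nu$ are as in (b) of Lemma \ref{height}, with $\kappa_m<\nu<\kappa_{m+1}$, and that $h(X)=h(N)$. Then $Q_X=Q_N$. Since $|V_\nu|=\nu$, we have $X\cap V_\nu=N\cap V_\nu$. So $\nu$ collapses to the same ordinal $\bar\nu$ in both structures, and $\bar X$ and $\bar N$ have the same $V_{\bar\nu}$. The image of $\bar\nu$ under the first $m+1$ blocks is the height of the corresponding iterate of this common $V_{\bar\nu}$, and the later blocks have larger critical points. Hence $i_X(\bar\nu)=i_N(\bar\nu)$.

Let $\eta$ and $\eta'$ be the cardinal successors of $\bar\nu$ in $\bar X$ and in $\bar N$ respectively. By the above, $i_X(\eta)=i_N(\eta')$. Each $\xi\in X\cap\nu^+$ has size at most $\nu$ in $X$, so $N\cap\xi\subseteq X$. Thus $X\cap\nu^+$ is a proper initial segment of $N\cap\nu^+$, which means that $e\restriction\eta$ is the identity and $\eta<\eta'$. Moreover, $i_X$ is continuous at $\eta$, because $\eta$ is a successor cardinal in $\bar X$. As $i_X(\xi)\le e^*(i_X(\xi))=i_N(\xi)$ for $\xi<\eta$, we obtain
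\[i_X(\eta)=\sup_{\xi<\eta}i_X(\xi)\le i_N(\eta)<i_N(\eta'),\]
a contradiction.
\end{proof}

\section{The strategic filter property at small cardinals}\label{strategic}

If $\mu$ is a limit of strongly compact cardinals, then every sufficiently complete board extends to an ultrafilter of any prescribed completeness below $\mu$, and the judge can play according to it. The point of using games is that her strategies survive when these cardinals are collapsed.

The next lemma combines two known arguments. The generic embedding is obtained as in \cite{Ma82}. The judge then decides a name for an ultrafilter along a decreasing sequence of conditions, as in \cite{GJM} and in the argument of Hamkins in \cite[Proposition 8.2]{HS}.

\begin{lemma}\label{collapse}
Let $\kappa$ be supercompact, and let $\rho<\kappa$ be regular and uncountable. Let $G*H$ be generic for $\Col(\rho,{<}\kappa)*\dot{\mathbb R}$, where $\dot{\mathbb R}$ is forced to be separative and ${<}\kappa$-directed closed. Then in $V[G*H]$, the judge has a winning strategy in $G_\lambda(D)$ whenever $D$ is a ${<}\kappa$-complete filter and $2^\lambda<\kappa$.
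\end{lemma}
\begin{proof}
Let $\mathbb R=\dot{\mathbb R}^G$, and let $D$ be a filter on $I$ as in the statement. Pick a sufficiently large $\theta$, in particular $\theta\ge|\mathbb R|,|D|$, and an embedding $j\colon V\to M$ with critical point $\kappa$, $j(\kappa)>\theta$ and $M^\theta\subseteq M$. Let $\mathbb C=\Col(\rho,[\kappa,j(\kappa)))$.

In $M[G]$, the forcing $\mathbb R$ is ${<}\rho$-closed and has size less than $j(\kappa)$. By the absorption property of the L\'evy collapse (see \cite[Section 14]{Cu}), $\mathbb C$ is equivalent to $\mathbb R\times\mathbb C$ there. So if $K$ is $\mathbb C$-generic over $V[G*H]$, then $M[G*H*K]=M[G^*]$ for a $\Col(\rho,{<}j(\kappa))$-generic $G^*\supseteq G$, and $j$ lifts to an embedding from $V[G]$ to $M[G^*]$.

The set $j[H]$ belongs to $M[G^*]$, is directed, and has size less than $j(\kappa)$. It therefore has a lower bound in $j(\mathbb R)$. Forcing below this bound, we obtain $H^*$ and a lift $j\colon V[G*H]\to M[G^**H^*]$. The two-step forcing $\mathbb S$ that adds $K*H^*$ over $V[G*H]$ is countably closed, since $M[G^*]$ is closed under countable sequences in $V[G*H*K]$.

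By the closure of $M$, applied to a sequence of names for the elements of $D$, we have $j[D]\in M[G^**H^*]$. As $j(D)$ is ${<}j(\kappa)$-complete, there is a point $s\in\bigcap j[D]$. Let $\dot U$ be an $\mathbb S$-name for $\{A\in\mathcal P(I)^{V[G*H]}\mid s\in j(A)\}$. Then $\dot U$ is forced to be an ultrafilter on this algebra that extends $D$ and is ${<}\kappa$-complete for sequences from $V[G*H]$.

The judge now builds a decreasing sequence of conditions in $\mathbb S$. In each exchange, the possible outcomes partition $I$ into fewer than $\kappa$ pieces. She extends her last condition to one that forces a specific piece into $\dot U$, and gives the answer with this outcome. Each outcome is $D$-positive, since $\dot U$ extends $D$. A lower bound of her conditions forces the intersection of all outcomes into $\dot U$, so this intersection is nonempty.
\end{proof}

\begin{theorem}\label{consistency}
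If there is a proper class of supercompact cardinals, then there is a class forcing extension that satisfies the $\GCH$ and Conjecture \ref{conjecture}. If there are infinitely many supercompact cardinals, then there is a set forcing extension in which $\beth_\omega=\aleph_\omega$ has the rank property.
\end{theorem}
\begin{proof}
Let $\langle\kappa_\alpha\mid\alpha\in\On\rangle$ enumerate the supercompact cardinals that are not limits of supercompact cardinals, and let $\rho_\alpha=\sup(\{\omega\}\cup\{\kappa_\beta\mid\beta<\alpha\})$. Let $\langle\mathbb P_\alpha\mid\alpha\in\On\rangle$ be the iteration with full set supports that uses $\Col(\rho_\alpha^+,{<}\kappa_\alpha)$ at stage $\alpha$, where both the successor and the collapse are computed in $V^{\mathbb P_\alpha}$.

We have $|\mathbb P_\alpha|<\kappa_\alpha$, so $\kappa_\alpha$ is supercompact in $V^{\mathbb P_\alpha}$. The part of the iteration after stage $\alpha$ is ${<}\kappa_\alpha$-directed closed. As usual, it follows that the extension satisfies $\ZFC$, and that $2^{\rho_\alpha}=\rho_\alpha^+$ and $2^{\rho_\alpha^+}=\rho_\alpha^{++}=\kappa_\alpha$ hold there. Thus the $\GCH$ holds, and the uncountable limit cardinals are exactly the $\rho_\alpha$ for limit ordinals $\alpha$.

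Work in the extension. Let $\mu$ be an uncountable limit cardinal, and let $\D$ be an unbounded set of boards. Given an infinite cardinal $\lambda<\mu$, choose $\alpha$ with $2^\lambda<\kappa_\alpha<\mu$, and a ${<}\kappa_\alpha$-complete $D\in\D$. Choose $\beta>\alpha$ with $\kappa_\beta>2^{\mu}$. Then $D$ belongs to $V^{\mathbb P_{\beta+1}}$. By Lemma \ref{collapse}, applied over $V^{\mathbb P_\alpha}$, the judge has a winning strategy for $G_\lambda(D)$ in $V^{\mathbb P_{\beta+1}}$. The rest of the iteration adds neither new moves nor new runs of this game, so her strategy is still winning.

By Observation \ref{combine}, $\D$ has the strategic filter property, and hence the filter property. By Corollary \ref{characterization}, $\mu$ has the rank property. For the second statement of the theorem, force with $\mathbb P_\omega$ and apply Lemma \ref{collapse} over each $V^{\mathbb P_n}$.
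\end{proof}

Together with Theorem \ref{nosharp}, this settles Shelah's conjecture and his question about $\beth_\omega$.

\begin{corollary}
Relative to the consistency of a proper class of supercompact cardinals, both Conjecture \ref{conjecture} and its instance for $\beth_\omega$ are independent of $\ZFC+\GCH$. \hfill$\Box$
\end{corollary}

\section{Strongly compact cardinals}\label{compact}

So far, we have obtained the rank property from current or former large cardinals below $\mu$. It also follows from a compactness property of $\mu$ itself. By \cite{Ma76}, the least measurable cardinal can be strongly compact, so the next result applies in situations where there are no measurable cardinals below $\mu$.

\begin{theorem}
Every strongly compact cardinal has the rank property.
\end{theorem}
\begin{proof}
Suppose that $\mu$ is strongly compact and that $\gamma$ is a counterexample. For each infinite $\nu<\mu$, pick a ${<}|\nu|^+$-complete board $D_\nu$ that moves $\gamma$. Let $i\colon V\to M$ be the ultrapower embedding by a fine ${<}\mu$-complete ultrafilter on $\mathcal P_\mu(2^\mu)$. Let $i_{0,\omega}\col\! \relax V\to M_\omega$ be its $\omega$-th iterate, and let $\gamma^*=i_{0,\omega}(\gamma)$. Since $i$ maps this iteration to its own tail,
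\[i(\gamma^*)=i_{1,\omega}(i(\gamma))=\gamma^*.\]
Each $D_\nu$ is fixed by $i_{0,\omega}$, so it moves $\gamma^*$ in $M_\omega$. A rank computed in an inner model is at most the true rank, so each $D_\nu$ also moves $\gamma^*$ in $V$.

Let $j\colon V\to N$ be the ultrapower embedding by the normal measure derived from $i$. Then $\gamma^*\le j(\gamma^*)\le i(\gamma^*)=\gamma^*$. Let $D^*$ be the $\mu$-th entry of $j(\langle D_\nu\mid\omega\le\nu<\mu\rangle)$. By elementarity,
\[\rk^N_{D^*}(\gamma^*)>\gamma^*.\]
Since $N^\mu\subseteq N$, the set $D^*$ is closed under intersections of length less than $\mu$ in $V$. Its size in $V$ is at most $|j(V_\mu)|\le2^\mu$. By fineness, $i[D^*]$ is contained in a subset of $i(D^*)$ that belongs to $M$ and has size less than $i(\mu)$ there. So there is a point $x\in\bigcap i[D^*]$.

If $f<_{D^*}g$ in $N$, then $i(f)(x)<i(g)(x)$. By induction, $\rk^N_{D^*}(f)\le i(f)(x)$ for every ordinal valued function $f\in N$ on the underlying set of $D^*$. For the constant function with value $\gamma^*$, this yields $\rk^N_{D^*}(\gamma^*)\le i(\gamma^*)=\gamma^*$, a contradiction.
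\end{proof}

\section{Some Questions}\label{questions}

There is a wide gap between the lower bounds from Sections \ref{free} and \ref{failure} and the supercompact cardinals used in Theorem \ref{consistency}.

\begin{question}
What is the consistency strength of the rank property, for $\beth_\omega$ or for an arbitrary strong limit cardinal? Does it imply that there is an inner model with a Woodin cardinal?
\end{question}

The rank property corresponds to the challenger having no winning strategies, while the proof of Theorem \ref{consistency} provides winning strategies for the judge.

\begin{question}
If $\mu$ has the rank property, does every unbounded set of boards have the strategic filter property? Is this the case when $\mu$ is strongly compact?
\end{question}

Finally, Shelah's original motivation came from set theory with little choice, and we have used choice freely.

\begin{question}
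Can Corollary \ref{characterization} be proved in $\mathsf{ZF}+\mathsf{DC}+\mathsf{AC}_{<\mu}$?
\end{question}

\end{document}
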